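\documentclass{article}
\usepackage{amsmath,amssymb}

\def\rset{\mathbb{R}}
\def\zset{\mathbb{Z}}
\def\tset{\mathbb{T}}
\def\qset{\mathbb{Q}}
\def\osc{\mathop{\mathrm{osc}}}
\def\wind{\mathop{\mathrm{wind}}}
\def\dist{\mathop{\mathrm{dist}}}
\def\prf{\par\noindent\textsc{Proof.} }
\def\eop{\hfill$\square$\medskip\par}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}

\title{Aubry-Mather Theory and Eigenfunctions of the Bellman Operator
under Almost Periodic Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the Bellman operator of a convex Lagrangian on the circle whose
dependence on time is almost periodic or, more generally, is generated by a
minimal flow. A continuous eigenfunction exists for every mean slope. It is
unique and attracts all solutions whenever the rotation number is rationally
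independent of the frequencies of the forcing, and this condition is sharp.
In the remaining cases all global solutions are found explicitly. It follows
that under almost periodic forcing every solution is asymptotically almost
periodic, up to a function of time. These results need no smallness or
Diophantine assumption.
\end{abstract}

\section{Introduction}

Let $\Theta$ be a compact metric space with a continuous flow
$(\theta,t)\mapsto\theta\cdot t$ all of whose orbits are dense, and let $m$
be an invariant probability measure. We deal with a Lagrangian
$$
   L(\theta\cdot t,x,v),\qquad \theta\in\Theta,\quad t,x,v\in\rset,
$$
subject to four conditions:
\begin{itemize}
\item[$(L_1)$] $L$, $L_x$, $L_v$ are continuous on $\Theta\times\rset^2$,
and $L$ has period $1$ in $x$.
\item[$(L_2)$] $L$ is strictly convex in $v$, and $L/|v|\to\infty$ as
$|v|\to\infty$, uniformly in $(\theta,x)$.
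\item[$(L_3)$] $|L_x|\le C(1+|L|)$ for some constant $C$.
\item[$(L_4)$] The derivatives $H_p$, $H_x$ of the Legendre transform
$H(\theta,x,p)$ of $L$ are locally Lipschitz in $(x,p)$, uniformly in
$\theta$.
\end{itemize}
The periodic Lagrangians $L_0(v)-U(t,x)$ of Sobolevski\u\i~\cite{S}
correspond to $\Theta=\tset=\rset/\zset$. Quasi-periodic forcing corresponds
to $\Theta=\tset^k$ and $\theta\cdot t=\theta+t\nu$, and almost periodic
forcing to a translation flow on a compact abelian group.

A \emph{curve} is an absolutely continuous function $\xi\colon[s,t]\to\rset$.
Its \emph{displacement} and its \emph{action} are
$$
   \Delta\xi=\xi(t)-\xi(s),\qquad
   A_\theta(\xi)=\int_s^t L(\theta\cdot r,\xi(r),\xi'(r))\,dr .
$$
The \emph{value function} $A_\theta(s,y;t,x)$ is the infimum of the action
over curves with $\xi(s)=y$, $\xi(t)=x$. Let $X_a$ be the set of continuous
functions of \emph{slope} $a$, that is, with $u(x+1)=u(x)+a$. The Bellman
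(or Lax--Oleinik) operators
$$
   (B^t_\theta u)(x)=\min_{y\in\rset}\,(u(y)+A_\theta(0,y;t,x)),\qquad t>0,
$$
act on $X_a$ and satisfy $B_\theta^{s+t}=B^t_{\theta\cdot s}B^s_\theta$.
They are linear over the idempotent semiring with operations $\min$ and
$+$~\cite{KM}. In particular they expand neither the uniform distance nor the
oscillation $\osc=\max-\min$ of a difference.

An \emph{eigenfunction} of slope $a$ is a continuous function
$(\theta,x)\mapsto S_\theta(x)$ with $S_\theta\in X_a$ and
\begin{equation}
   B^t_\theta S_\theta=S_{\theta\cdot t}+\lambda(\theta,t),\qquad
   \theta\in\Theta,\quad t>0.
\label{eigen}
\end{equation}
Eigenfunctions that differ by a function of $\theta$ are identified. The
eigenvalue $\lambda$ is an additive cocycle, and in general it cannot be made
proportional to $t$: take $L=v^2/2-f(\theta)$, where $f$ has mean zero and
unbounded integrals along orbits. For $\Theta=\tset$, solving~(\ref{eigen})
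amounts to finding an eigenfunction of the single operator $B_0^1$.

A \emph{solution} of slope $a$ over $\theta$ on a time interval is a function
$u(t,x)$ with $u(t,\cdot)\in X_a$ and
$u(t,\cdot)=B^{t-s}_{\theta\cdot s}u(s,\cdot)$ for all $s<t$ in this
interval. It is \emph{global} if the interval is $\rset$. This is the
variational form of the equation $u_t+H(\theta\cdot t,x,u_x)=0$; for
$H=p^2/2+U$ the derivative $u_x$ solves the forced inviscid Burgers equation.
An eigenfunction gives a global solution
$S_{\theta\cdot t}+\lambda(\theta,t)$ over each $\theta$, the cocycle being
extended to $t\le0$.

Resonances with the forcing are described by Schwartzman's
group~\cite{Sch}. For a continuous map $\psi\colon\Theta\to\tset$, let
$\wind\psi$ be the $m$-average of the increment of a lift of
$t\mapsto\psi(\theta\cdot t)$ over $[0,1]$. These numbers form a countable
group $\Lambda\subset\rset$. It equals $\zset$ for periodic forcing,
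$\{n\cdot\nu\mid n\in\zset^k\}$ for quasi-periodic forcing, and the frequency
module for almost periodic forcing. We call $\omega$ \emph{resonant} if
$q\omega\in\Lambda$ for some integer $q\ge1$.

Each slope $a$ has a rotation number $\omega(a)$, defined in section~4. Our
main result (theorems~\ref{t:exist} and~\ref{t:unique}) is the following.
\begin{quote}
\emph{An eigenfunction exists for every $a$. If $\omega(a)$ is not resonant,
then it is unique, it gives the only global solution of slope $a$ up to an
additive constant, and it attracts all of $X_a$ uniformly. For every $a$,
each solution converges to a global one, which comes from an eigenfunction
on a finite cover of $\Theta$.}
\end{quote}
Uniqueness fails for a suitable Lagrangian at every resonant value. All
global solutions in the resonant case are listed in theorem~\ref{t:class}.
For Diophantine $\nu$ and almost every rotation number,
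theorem~\ref{t:rate} adds a polynomial rate of convergence and H\"older
continuity in $\theta$.

The periodic case is well understood. Existence is due to Jauslin, Kreiss
and Moser~\cite{JKM}, and uniqueness for irrational rotation number to
Sobolevski\u\i~\cite{S} and E~\cite{E}; see also Bangert~\cite{Ba}.
Bernard~\cite{B1,B2} and Bernard and Roquejoffre~\cite{BR} proved convergence
to periodic solutions, whose period may exceed that of the
forcing~\cite{FM}. Arnaud and Zavidovique~\cite{AZ} constructed an ordered
family of eigenfunctions that is Lipschitz in $a$, and showed that the
eigenfunctions with a rational rotation number are glued from two extreme
ones; see also~\cite{Z}. We extend these results to all minimal flows. For
random forcing, uniqueness is known under nondegeneracy assumptions on the
noise~\cite{EKMS,D}. Almost periodicity in space, as in~\cite{GPT}, is a
different problem. To our knowledge, the results above were not known even
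for smooth forcing with two frequencies.

The proof in~\cite{S} uses the fact that the Aubry-Mather set of an
irrational rotation number has a single minimal subset. We use nothing of
this kind. In section~3 we show that non-uniqueness forces Mather's function
$\alpha$ to be affine near $a$. Hence at the two ends of such an interval the
solutions are unique, and so continuous in $\theta$. In section~4 their
difference maps a set of minimizers onto a proper closed invariant subset of
a skew rotation, and this produces the resonance.

Several ingredients have earlier models. The link between non-uniqueness and
flat pieces of $\alpha$ is in the spirit of~\cite{M1,Ba}. That the points of
a flat piece share minimizers is known in the autonomous and periodic
settings~\cite{Ms,B1}. The argument on skew rotations is classical,
cf.~\cite{F}. Theorem~\ref{t:label} is an analogue of gap labelling for
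Schr\"odinger operators~\cite{JM} and of the restriction on mode locking for
forced circle maps~\cite{BJ}.

\section{Properties of the value function}

\begin{lm}
The infimum defining $A_\theta(s,y;t,x)$ is attained. Every minimizer $\xi$
is $C^1$, and together with its momentum $p=L_v(\theta\cdot r,\xi,\xi')$ it
satisfies $\xi'=H_p$, $p'=-H_x$. If $t-s=T$ and $|x-y|\le R$, then $|\xi'|$
is bounded by a constant depending only on $L$, $R$ and $T$.
\label{l:min}
\end{lm}
\prf Existence is Tonelli's theorem~\cite{C}. Let $\chi$ be a Lipschitz
variation with zero boundary values such that $\chi'$ vanishes outside
$\{|\xi'|\le N\}$. By $(L_3)$ and Gronwall's inequality, the action of
$\xi+\varepsilon\chi$ can be differentiated under the integral sign. It
follows that $p-\int_s^r L_x$ is almost everywhere constant on
$\{|\xi'|\le N\}$ for every $N$. So $p$ has a continuous version, $\xi'=H_p$
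is continuous, and $p'=L_x=-H_x$.

Comparison with a straight segment bounds $\int|L|$, and hence, by $(L_3)$,
the total variation of $p$. Since $|\xi'|\le R/T$ at some time, $p$ and
$\xi'$ are bounded. \eop

Condition $(L_3)$ is not used again. It may be replaced by any hypothesis
giving this lemma, such as completeness of the Euler--Lagrange flow of a
time-periodic $C^2$ Tonelli Lagrangian~\cite{M2}. Adding a linear function to
a minimizer shows that the value function is locally Lipschitz in $(y,x)$.
With $(L_2)$, this justifies the definition of $B^t_\theta$ on $X_a$.

For a function $u(t,x)$ and a curve $\xi$ on $[s,t]$ put
$$
   [u]_\xi=u(t,\xi(t))-u(s,\xi(s)),\qquad E_u(\xi)=A_\theta(\xi)-[u]_\xi .
$$
The \emph{excess} $E_u$ is additive under concatenation. A function with
$u(t,\cdot)\in X_a$ is a solution if and only if $E_u\ge0$ on all curves and,
for all $s<t$ and $x$, some curve on $[s,t]$ ending at $x$ has zero excess.
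Curves of zero excess are called \emph{characteristics} of $u$. They are
minimizers, and their integer translates are characteristics too. For a
global solution, concatenation gives a characteristic on $(-\infty,t]$ ending
at any prescribed point. For two solutions over the same $\theta$,
\begin{equation}
   [u-\bar u]_\xi=E_{\bar u}(\xi)-E_u(\xi).
\label{diff}
\end{equation}
Thus $u-\bar u$ is nondecreasing along characteristics of $u$ and
nonincreasing along those of $\bar u$.

\begin{lm}
Let $u$ be a solution of slope $a$ on $[s,\infty)$. There are constants $V$
and $K$, depending only on $L$ and on a bound for $|a|$, such that:

(i) characteristics of duration at least $1$ have speed at most $V$;

(ii) for $t\ge s+1$ the function $u$ is $K$-Lipschitz in $t$ and in $x$, and
$\osc_x(u(t,x)-ax)\le K$;

(iii) if $t$ is an interior time of a characteristic $\gamma$, then
$u_x(t,\gamma(t))$ exists and equals the momentum of $\gamma$;

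(iv) the displacements of two characteristics over the same time interval
differ by at most $1$.
\label{l:sol}
\end{lm}
\prf Suppose a characteristic goes from $y$ to $x$ in unit time. Compare it
with a segment that starts at an integer translate of $y$ within distance $1$
of $x$. This bounds its action by $C+|a|(|x-y|+1)$. By $(L_2)$, $|x-y|$ is
bounded, and (i) follows from lemma~\ref{l:min}.

Adding a linear function to the last unit of time of a characteristic gives
the Lipschitz bound in $x$, and hence the bound on the oscillation. The
increments of $u$ in $t$ are bounded above by means of constant curves, and
below by means of characteristics. This proves (ii).

Let $p$ be the momentum of $\gamma$ at time $t$. Vary $\gamma$ linearly on a
short interval before $t$, and use $E_u\ge0$ and the first variation formula.
This gives
$$
   u(t,\gamma(t)+\varepsilon)-u(t,\gamma(t))\le p\varepsilon+o(\varepsilon).
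$$
A variation after $t$ gives the opposite inequality, whence (iii).

By (iii) and $(L_4)$, two characteristics that meet at an interior time
coincide. So the difference of two characteristics either is constant or
takes no integer value at interior times. This proves (iv). \eop

\begin{lm}
Let $u_n$ be solutions of slope $a_n\to a$ over $\theta_n\to\theta$, defined
on $[-T_n,\infty)$ with $T_n\to\infty$, and let $u_n(0,0)=0$. Then a
subsequence converges locally uniformly to a global solution $u$ of slope $a$
over $\theta$. Along it, any locally bounded sequence of characteristics of
the $u_n$ of duration at least $1$ has a subsequence converging in
$C^1_{\mathrm{loc}}$ to a characteristic of $u$.
\label{l:comp}
\end{lm}
\prf The $u_n$ are equi-Lipschitz on compact sets. Characteristics have
bounded speed and satisfy Hamilton's equations, so their derivatives are
equicontinuous. The Arzel\`a--Ascoli theorem applies to both families. Zero
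excess passes to the limit. So does the inequality $E_{u_n}\ge0$ on $C^1$
curves, which suffices by lemma~\ref{l:min}. \eop

In particular, global solutions of every slope exist over every $\theta$.

For $T\ge1$ let $F_T(a,\theta)$ be the maximum of $a\Delta\xi-A_\theta(\xi)$
over curves on $[0,T]$. The maximizers are characteristics of the solution
with initial value $ax$, so their speed is at most $V$. Hence $F_T$ is
continuous in $\theta$. It is convex in $a$, and
$F_{T+T'}(a,\theta)\le F_T(a,\theta)+F_{T'}(a,\theta\cdot T)$. Therefore
\emph{Mather's function}
$$
   \alpha(a)=\lim_{T\to\infty}\frac1T\int_\Theta F_T(a,\theta)\,dm
$$
exists and is convex. It is superlinear, since
$\alpha(a)\ge av-\max_{\theta,x}L(\theta,x,v)$ for every $v$.

\begin{lm}
For a global solution $u$ of slope $a$ over $\theta$ and any curve $\xi$ of
finite action on $[0,T]$,
\begin{equation}
   |a\Delta\xi-A_\theta(\xi)+E_u(\xi)-F_T(a,\theta)|\le2K.
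\label{FE}
\end{equation}
\end{lm}
\prf The sum of the first three terms is $a\Delta\xi-[u]_\xi$. By
lemma~\ref{l:sol}(ii), it lies in an interval of length $2K$ independent of
$\xi$. Since $E_u\ge0$, with equality for some curve, $F_T(a,\theta)$ lies in
the same interval. \eop

\section{Ordering of global solutions}

If the difference of two solutions drops somewhere, then every winding around
the circle relative to their characteristics has a definite cost.

\begin{lm}
Let $u$, $\bar u$ be solutions on $[0,T]$ over $\theta$, of slopes $a\ge b$,
and let $w=u-\bar u$. Suppose $w(T,x_1)-w(T,x_2)\ge\delta>0$ for some
$x_1<x_2$. Then there are characteristics $\gamma_1$ of $\bar u$ and
$\gamma_2$ of $u$ on $[0,T]$ such that $\gamma_1<\gamma_2<\gamma_1+1$ and
\begin{equation}
   w(t,\gamma_1(t))-w(t',\gamma_2(t'))\ge\delta,\qquad t,t'\in[0,T].
\label{drop}
\end{equation}
Moreover, every curve $\xi$ on $[0,T]$ satisfies
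\begin{equation}
   E_u(\xi)\ge\delta(\Delta\xi-\Delta\gamma_1-2),\qquad
   E_{\bar u}(\xi)\ge\delta(\Delta\gamma_1-\Delta\xi-2).
\label{cost}
\end{equation}
\label{l:cost}
\end{lm}
\prf Since $w(t,x+1)=w(t,x)+a-b\ge w(t,x)$, we may shift $x_2$ by an integer
so that $x_1<x_2<x_1+1$. Let $\gamma_1$ and $\gamma_2$ be characteristics of
$\bar u$ and $u$ ending at $x_1$ and $x_2$. By~(\ref{diff}),
$w\ge w(T,x_1)$ along $\gamma_1$ and $w\le w(T,x_2)$ along $\gamma_2$. This
gives~(\ref{drop}), and shows that $\gamma_2$ meets neither $\gamma_1$ nor
$\gamma_1+1$.

Put $d=\xi-\gamma_1$. There are at least $d(T)-d(0)-2$ integers $j$ with
$d(0)\le j<j+1\le d(T)$. For such $j$, let $t_j$ and $t_{j+1}$ be the first
times at which $d$ equals $j$ and $j+1$. At some $t'\in(t_j,t_{j+1})$ the
curve $\xi$ meets $\gamma_2+j$. On $[t_j,t']$ we have
$$
   E_u\ge E_u-E_{\bar u}
   =w(t_j,\gamma_1(t_j)+j)-w(t',\gamma_2(t')+j)\ge\delta .
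$$
These time intervals do not overlap, so the first inequality
in~(\ref{cost}) follows.

If instead $d(T)\le j<j+1\le d(0)$, then $t_{j+1}<t_j$, and $\xi$ meets
$\gamma_2+j$ at some $t'\in(t_{j+1},t_j)$. On $[t',t_j]$ we have
$E_{\bar u}\ge E_{\bar u}-E_u\ge\delta$. This gives the second inequality.
\eop

\begin{lm}
Let $u$, $\bar u$ be global solutions over the same $\theta$, of slopes
$a\ge b$. Unless $\alpha$ is affine on a neighborhood of $[b,a]$, the
function $u(t,\cdot)-\bar u(t,\cdot)$ is nondecreasing for every $t$.
\label{l:order}
\end{lm}
\prf Suppose $u-\bar u$ drops by $\delta>0$ at time $t_0$. By~(\ref{drop}),
it drops by at least $\delta$ at every earlier time. Fix $T\ge1$ and
$s\le t_0-T$. Apply lemma~\ref{l:cost} to $u(s+\cdot,\cdot)$ and
$\bar u(s+\cdot,\cdot)$, which are solutions over $\theta'=\theta\cdot s$.
By~(\ref{FE}) and~(\ref{cost}), every curve $\xi$ on $[0,T]$ satisfies
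\begin{align*}
   (a+\delta)\Delta\xi-A_{\theta'}(\xi)
     &\le F_T(a,\theta')+\delta\Delta\gamma_1+2K+2\delta,\\
   (b-\delta)\Delta\xi-A_{\theta'}(\xi)
     &\le F_T(b,\theta')-\delta\Delta\gamma_1+2K+2\delta.
\end{align*}
Maximize each line over $\xi$ and add:
$$
   F_T(a+\delta,\theta')+F_T(b-\delta,\theta')
   \le F_T(a,\theta')+F_T(b,\theta')+4K+4\delta .
$$
Half-orbits of a minimal flow are dense, so this holds for all
$\theta'\in\Theta$. Integrating, dividing by $T$ and letting $T\to\infty$, we
get
$$
   \alpha(a+\delta)-\alpha(a)\le\alpha(b)-\alpha(b-\delta).
$$
A convex function with this property is affine on $[b-\delta,a+\delta]$.
\eop

A maximal nondegenerate interval on which $\alpha$ is affine is called a
\emph{plateau}. Plateaus are compact, because $\alpha$ is superlinear. A
slope is \emph{locked} if it is an interior point of a plateau, and
\emph{free} otherwise. The endpoints of a plateau are free.

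\begin{cor}
If $a$ is free, then over each $\theta$ there is exactly one global solution
$u^a_\theta$ of slope $a$ with $u^a_\theta(0,0)=0$. It depends continuously
on $\theta$, and $S^a_\theta=u^a_\theta(0,\cdot)$ is an eigenfunction.
\label{c:free}
\end{cor}
\prf The difference of two global solutions is periodic and nondecreasing in
$x$, hence constant in $x$. It is constant in $t$ because $B^t_\theta$
commutes with adding constants. Continuity follows from uniqueness and
lemma~\ref{l:comp}. Uniqueness also gives
\begin{equation}
   u^a_{\theta\cdot s}(t,x)=u^a_\theta(s+t,x)-u^a_\theta(s,0),
\label{shift}
\end{equation}
which implies~(\ref{eigen}). \eop

\section{Rotation numbers of two-sided minimizers}

Let $\Gamma_a$ be the set of pairs $(\theta,\gamma)$, where
$\gamma\colon\rset\to\rset$ is a characteristic of some global solution of
slope $a$ over $\theta$. We identify $\gamma$ with $\gamma+1$ and use the
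topology of $C^1_{\mathrm{loc}}$. By lemma~\ref{l:comp}, $\Gamma_a$ is compact
and depends upper semicontinuously on $a$. It projects onto $\Theta$: take a
limit of integer translates of characteristics defined on $(-\infty,n]$.

Time shifts define a flow on $\Gamma_a$. Lifting $m$ to $\Gamma_a$ and
averaging along this flow, we obtain an invariant probability measure that
projects to $m$. We call any such measure an \emph{$a$-measure}.

\begin{lm}
The function $\alpha$ is $C^1$, and every $a$-measure $\mu$ satisfies
$$
   \int\gamma'(0)\,d\mu=\alpha'(a),\qquad
   \int L(\theta,\gamma(0),\gamma'(0))\,d\mu=a\alpha'(a)-\alpha(a).
$$
\label{l:rot}
\end{lm}
\prf Denote the two integrals by $\omega_\mu$ and $L_\mu$. On $[0,T]$ we have
$F_T(a',\theta)\ge a'\Delta\gamma-A_\theta(\gamma)$ for every $a'$. For
$a'=a$ the two sides differ by at most $2K$, by~(\ref{FE}). Integration gives
$\alpha(a')\ge a'\omega_\mu-L_\mu$, with equality at $a'=a$. So $\omega_\mu$
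is a subgradient of $\alpha$ at $a$.

It remains to prove differentiability at a free $a$. Limits of $a_n$-measures
as $a_n\downarrow a$ and as $a_n\uparrow a$ are $a$-measures $\mu_+$ and
$\mu_-$, and $\omega_{\mu_\pm}$ are the one-sided derivatives of $\alpha$ at
$a$. By corollary~\ref{c:free} and lemma~\ref{l:sol}(iv), the displacements
over $[0,T]$ of two elements of $\Gamma_a$ above the same $\theta$ differ by
at most $1$. Both measures project to $m$, so
$T|\omega_{\mu_+}-\omega_{\mu_-}|\le1$ for all $T$. \eop

We call $\omega(a)=\alpha'(a)$ the \emph{rotation number}. It is a continuous
nondecreasing map of $\rset$ onto $\rset$. If $m$ is the only invariant
measure, as it is for almost periodic forcing, then every invariant
probability measure on $\Gamma_a$ is an $a$-measure. In that case
$\gamma(t)/t\to\omega(a)$ as $t\to\pm\infty$ for all
$(\theta,\gamma)\in\Gamma_a$.

Now fix a plateau $[b,c]$ with rotation number $\omega$, and put
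$$
   \ell=c-b,\qquad W_\theta=\frac{u^c_\theta-u^b_\theta}{\ell},\qquad
   \kappa(\theta,t)=-W_\theta(t,0).
$$
These functions are continuous in all variables. We have
$W_\theta(t,x+1)=W_\theta(t,x)+1$, and $W_\theta$ is nondecreasing in $x$ by
lemma~\ref{l:order}. By~(\ref{shift}),
\begin{equation}
   W_{\theta\cdot s}(t,x)=W_\theta(s+t,x)+\kappa(\theta,s).
\label{Wshift}
\end{equation}
Hence $\kappa$ is an additive cocycle, and
$$
   \Phi^t(\theta,\zeta)=(\theta\cdot t,\ \zeta+\kappa(\theta,t))
$$
is a continuous flow on $\Theta\times\tset$.

Write $E_b$, $E_c$ for the excesses of $u^b_\theta$, $u^c_\theta$. Elements
of $\Gamma=\Gamma_b\cap\Gamma_c$ are called \emph{common characteristics}.
By~(\ref{diff}), $W_\theta$ is constant along each common characteristic over
$\theta$. Let $Z_\theta\subset\rset$ be the set of these constants; it is
invariant under integer translations.

\begin{lm}
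The set $\mathcal Z=\{(\theta,z\bmod1)\mid z\in Z_\theta\}$ is nonempty,
closed and invariant under $\Phi$. Each $Z_\theta$ has Lebesgue measure zero.
Moreover, $\int\kappa(\theta,1)\,dm=\omega$.
\label{l:Z}
\end{lm}
\prf Let $\mu$ be a $c$-measure. By~(\ref{FE}),
$$
   E_b(\gamma|_{[0,T]})=F_T(b,\theta)-b\Delta\gamma+A_\theta(\gamma)+O(1).
$$
Integrate, divide by $T$, and use invariance and lemma~\ref{l:rot}:
$$
   \int E_b(\gamma|_{[0,1]})\,d\mu=\alpha(b)-b\omega+c\omega-\alpha(c)=0 .
$$
As $E_b\ge0$ and $\mu$ is invariant, $\mu(\Gamma)=1$. So $\mathcal Z$ is
nonempty. It is a continuous image of the compact set $\Gamma$, and it is
invariant by~(\ref{Wshift}).

By lemma~\ref{l:sol}(iii), $u^b_\theta(0,\cdot)$ and $u^c_\theta(0,\cdot)$
have the same derivative at $\gamma(0)$ whenever $(\theta,\gamma)\in\Gamma$.
Thus $Z_\theta$ consists of values that the Lipschitz function
$W_\theta(0,\cdot)$ takes at points where its derivative is zero. Such values
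form a null set.

Finally, $|W_\theta(t,x)-x+\kappa(\theta,t)|\le1$ by monotonicity. On a
common characteristic this gives
$|\gamma(T)-\gamma(0)-\kappa(\theta,T)|\le2$. Integrate against $\mu$, divide
by $T$ and let $T\to\infty$. \eop

\begin{thm}
The rotation number $\omega$ of a plateau is resonant. More precisely, there
are an integer $q\ge1$, a continuous map $\psi\colon\Theta\to\tset$ with
$\wind\psi=q\omega$, and a closed null set $Z\subset\rset$ with
$0\in Z=Z+1/q$, such that the $q$-fold cover
$$
   \widetilde\Theta
   =\{(\theta,\zeta)\in\Theta\times\tset\mid q\zeta=\psi(\theta)\}
$$
is a minimal set of $\Phi$, and $Z_\theta=\zeta+Z$ for all
$(\theta,\zeta)\in\widetilde\Theta$.
\label{t:label}
\end{thm}
\prf Let $\widetilde\Theta$ be a minimal subset of $\mathcal Z$. It projects
onto $\Theta$. Rotations of the fiber commute with $\Phi$, so all the sets
$\widetilde\Theta+z$, $z\in\tset$, are minimal, and any two of them coincide
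or are disjoint. It follows that each fiber of $\widetilde\Theta$ is a coset
of the closed group $G=\{z\mid\widetilde\Theta+z=\widetilde\Theta\}$. The
fibers are null by lemma~\ref{l:Z}, so $G\ne\tset$. Hence
$G=q^{-1}\zset/\zset$ for some $q$.

Define $\psi(\theta)=q\zeta$ for $(\theta,\zeta)\in\widetilde\Theta$. This
map is well defined and has a compact graph, so it is continuous. By
invariance,
\begin{equation}
   \psi(\theta\cdot t)=\psi(\theta)+q\kappa(\theta,t)\pmod1 .
\label{psi}
\end{equation}
Therefore $\wind\psi=q\int\kappa(\theta,1)\,dm=q\omega$.

The sets $\widetilde\Theta+z$ cover $\Theta\times\tset$, and each of them
that meets $\mathcal Z$ is contained in $\mathcal Z$. So
$Z=\{z\in\rset\mid\widetilde\Theta+z\subset\mathcal Z\}$ has the required
properties. \eop

\section{Existence of an eigenfunction}

Keep the plateau $[b,c]$ and let $b<a<c$. Denote by $\mathcal F_a$ the set of
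functions $f\colon Z\to\rset$ such that
$$
   f(z+1)=f(z)+a-b,\qquad 0\le f(z')-f(z)\le\ell(z'-z)\quad(z\le z').
$$
For $f\in\mathcal F_a$ put
$$
   \hat f(y)=\min_{z\in Z}\,(f(z)+\ell(y-z)^+),\qquad y\in\rset .
$$
The minimum is attained at a point of $Z$ closest to $y$ from the left or
from the right. The function $\hat f$ extends $f$, is nondecreasing and
$\ell$-Lipschitz, and satisfies $\hat f(y+1)=\hat f(y)+a-b$.

\begin{thm}
Let $b<a<c$, and let $\zeta\in\rset$ satisfy
$(\theta,\zeta\bmod1)\in\widetilde\Theta$. The global solutions of slope $a$
over $\theta$ are exactly the functions
\begin{equation}
   u=u^b_\theta+\hat f(W_\theta-\zeta),\qquad f\in\mathcal F_a .
\label{class}
\end{equation}
\label{t:class}
\end{thm}
\prf Write $u^b$, $u^c$ for $u^b_\theta$, $u^c_\theta$, and $W$ for
$W_\theta-\zeta$. For each $z\in Z$ choose a common characteristic $\gamma_z$
along which $W=z$.

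We first show that (\ref{class}) is a solution. It is the idempotent linear
combination $u=\min_{z\in Z}(f(z)+e_z)$ of the functions
$$
   e_z=u^b+\ell(W-z)^+=\max\{u^b,\ u^c-\ell(\zeta+z)\}.
$$
Nonnegativity of the excess is preserved under maxima and minima, so
$E_u\ge0$. Given $(t,x)$, take $z$ at which the minimum is attained. If
$x\le\gamma_z(t)$, go backward from $(t,x)$ along a characteristic of $u^b$,
and continue along $\gamma_z$ if this curve is met. The resulting curve stays
to the left of $\gamma_z$, where $W\le z$ and $e_z=u^b$. So it has zero
excess for $e_z$. If $x>\gamma_z(t)$, do the same with $u^c$. Since
$u\le f(z)+e_z$ with equality at $(t,x)$, the curve has zero excess for $u$.
Thus $u$ is a global solution, and its slope is $a$.

Conversely, let $u$ be a global solution of slope $a$. By
lemma~\ref{l:order}, both $u-u^b$ and $u^c-u$ are nondecreasing in $x$. Their
sum is $\ell W$ plus a constant. Hence
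$$
   u(t,x)-u^b(t,x)=g_t(W(t,x)),
$$
where $g_t$ is nondecreasing and $\ell$-Lipschitz on $\rset$, and
$g_t(y+1)=g_t(y)+a-b$. Put $\sigma=(a-b)/\ell\in(0,1)$ and
$P=u-(1-\sigma)u^b-\sigma u^c$. The function $P$ is periodic in $x$, with
oscillation at most $2K$ at each time, and
\begin{equation}
   [P]_\xi=(1-\sigma)E_b(\xi)+\sigma E_c(\xi)-E_u(\xi).
\label{P}
\end{equation}
So $P$ is nonincreasing along $\gamma_0$ and nondecreasing along backward
characteristics of $u$. Together these facts show that $P$ is bounded on
every half-plane $(-\infty,t]\times\rset$.

For $z\in Z$, formula~(\ref{diff}) on $\gamma_z$ shows that $g_t(z)$ is
nonincreasing in $t$. Since $P$ is bounded, the limit
$f(z)=\lim_{s\to-\infty}g_s(z)$ is finite. Clearly $f\in\mathcal F_a$. For
all $z\in Z$ we have $g_t(y)\le g_t(z)+\ell(y-z)^+$ and $g_t(z)\le f(z)$.
Hence $g_t\le\hat f$.

For the opposite inequality fix $(t,x)$, put $y=W(t,x)$, and let $\gamma$ be
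a characteristic of $u$ on $(-\infty,t]$ ending at $x$. By~(\ref{P}), the
total excesses $E_b(\gamma)$ and $E_c(\gamma)$ are finite. As
$\ell[W]_\gamma=E_b-E_c$ on each subinterval, $W(s,\gamma(s))$ has a limit
$z$ as $s\to-\infty$.

We claim that $z\in Z$. Choose $s_n\to-\infty$ such that
$\Phi^{s_n}(\theta,\zeta)$ converges to some
$(\theta',\zeta')\in\widetilde\Theta$ and, by lemma~\ref{l:comp}, integer
translates of $\gamma(s_n+\cdot)$ converge to a curve $\gamma^*$. The
excesses $E_b$, $E_c$ of $\gamma$ on $(-\infty,s]$ tend to zero as
$s\to-\infty$. So $\gamma^*$ is a common characteristic over $\theta'$.
By~(\ref{Wshift}), $W_{\theta'}(0,\gamma^*(0))=\zeta'+z$ modulo $1$. Thus
$\zeta'+z\in Z_{\theta'}=\zeta'+Z$, as claimed.

Both $u-u^b$ and $u-u^c$ are nondecreasing along $\gamma$. Also
$g_s(W(s,\gamma(s)))\to f(z)$, because the $g_s$ are equi-Lipschitz. Comparing
time $t$ with time $s\to-\infty$, we get
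$$
   g_t(y)\ge f(z),\qquad g_t(y)-\ell y\ge f(z)-\ell z .
$$
Hence $g_t(y)\ge f(z)+\ell(y-z)^+\ge\hat f(y)$. Since $W(t,\cdot)$ is onto,
$g_t=\hat f$ for all $t$. \eop

For $f\in\mathcal F_a$ define
$$
   S^f_{\theta,\zeta}(x)
   =u^b_\theta(0,x)+\hat f(W_\theta(0,x)-\zeta)-\hat f(-\zeta).
$$
This function is continuous and has period $1$ in $\zeta$.
By~(\ref{shift}) and~(\ref{Wshift}), the solution~(\ref{class}) satisfies
\begin{equation}
   u(t,\cdot)-u(t,0)=S^f_{\Phi^t(\theta,\zeta)} .
\label{cover}
\end{equation}
Thus $S^f$ is an eigenfunction for the flow $\Phi$ on $\widetilde\Theta$, and
every global solution of slope $a$ comes from one of these. If
\begin{equation}
   f(z+1/q)=f(z)+(a-b)/q,\qquad z\in Z,
\label{sym}
\end{equation}
then $S^f$ has period $1/q$ in $\zeta$, and so defines an eigenfunction on
$\Theta$.

\begin{thm}
For every $a\in\rset$ there is an eigenfunction $S^a$ of slope $a$. These can
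be chosen so that $S^a_\theta(0)=0$ and $S^{a'}_\theta-S^a_\theta$ is
nondecreasing for $a<a'$. Then
$|S^{a'}_\theta(x)-S^a_\theta(x)|\le|a'-a|$ for $x\in[0,1]$, and
$S^a_\theta(x)$ is continuous in $(a,\theta,x)$.
\label{t:exist}
\end{thm}
\prf For free $a$ use corollary~\ref{c:free}. For $a$ inside a plateau
$[b,c]$ use $S^f$ with $f(z)=f_a(z)=(a-b)z$, which satisfies~(\ref{sym}).

Monotonicity follows from lemma~\ref{l:order}, unless $a$ and $a'$ are
interior to the same plateau. In that case consider a component $(z_1,z_2)$
of $\rset\setminus Z$. The derivative of $\hat f_a$ equals $\ell$ on
$(z_1,z_1+(z_2-z_1)(a-b)/\ell)$ and $0$ on the rest of the component. Since
$Z$ is null, $\hat f_{a'}-\hat f_a$ is nondecreasing, and therefore so is
$S^{a'}_\theta-S^a_\theta$. This difference equals $0$ at $x=0$ and $a'-a$ at
$x=1$, which gives the last assertions. \eop

\section{Uniqueness of an eigenfunction}

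\begin{thm}
Assume $(L_1)$--$(L_4)$ and let $a\in\rset$.

(i) Suppose $\omega(a)$ is not resonant or, more generally, $a$ is free. Then
the eigenfunction of slope $a$ is unique, and over each $\theta$ the global
solution of slope $a$ is unique up to an additive constant.

(ii) Suppose $a$ is locked. Then the eigenfunction is unique if and only if
$Z=q^{-1}\zset$, and the global solution is unique up to an additive constant
if and only if $Z=\zset$.

(iii) In both cases, for every $\theta$ and $u_0\in X_a$ there is exactly one
global solution $u$ of slope $a$ over $\theta$ such that
$$
   \sup_x|(B^t_\theta u_0)(x)-u(t,x)|\to0\qquad(t\to\infty).
$$
The convergence is uniform in $\theta$ and $u_0$. In case (i), in particular,
$\osc(B^t_\theta u_0-S^a_{\theta\cdot t})\to0$ uniformly.
\label{t:unique}
\end{thm}
\prf By theorem~\ref{t:label}, a slope with non-resonant rotation number is
free. So (i) follows from corollary~\ref{c:free}.

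Let $a$ be locked, and let $S$ be an eigenfunction with $S_\theta(0)=0$. By
theorem~\ref{t:class} and~(\ref{cover}), $S$ agrees with some $S^f$ along one
orbit in $\widetilde\Theta$, and hence on all of $\widetilde\Theta$. Then
$S^f_{\theta,\zeta}=S^f_{\theta,\zeta+1/q}$ there. So
$\hat f(y+1/q)-\hat f(y)$ is constant, which gives~(\ref{sym}). Thus global
solutions correspond bijectively to elements of $\mathcal F_a$, and
eigenfunctions to elements satisfying~(\ref{sym}), taken modulo constants.

If $Z=q^{-1}\zset$, then (\ref{sym}) determines $f$ up to a constant.
Otherwise $f_a+\min\{a-b,c-a\}\dist(\cdot,q^{-1}\zset)$ is a second element
of $\mathcal F_a$ satisfying~(\ref{sym}). The same argument with $\zset$ in
place of $q^{-1}\zset$ completes (ii).

For (iii), consider the uniform distance from $B^t_\theta u_0$ to the set of
functions $u(t,\cdot)$, where $u$ is a global solution of slope $a$ over
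$\theta$. It is attained, by lemma~\ref{l:comp}. Let $\varepsilon(t)$ be its
supremum over $\theta$ and $u_0$.

We claim that $\varepsilon(t)\to0$. Take any $t_n\to\infty$, $\theta_n$ and
$u_{0,n}\in X_a$. Along a subsequence, $\theta_n\cdot t_n\to\theta'$. By
lemma~\ref{l:comp} we may also assume that the functions
$B^{t_n}_{\theta_n}u_{0,n}$, normalized to vanish at $0$, converge to the
time-zero value of a global solution over $\theta'$. This limit is
$S^a_{\theta'}$ if $a$ is free, and some $S^f_{\theta',\zeta'}$ if $a$ is
locked. By continuity of $S^a$, or of $S^f$ and $\psi$, it is also a limit of
time-zero values of global solutions over $\theta_n\cdot t_n$. This proves
the claim.

Next, the uniform distance between two global solutions of slope $a$ over
$\theta$ does not depend on time. Indeed, for free $a$ their difference is
constant, and for locked $a$ the distance is $\sup|\hat f_1-\hat f_2|$.

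Choose a global solution $u^{(t)}$ within $\varepsilon(t)$ of
$B^t_\theta u_0$ at time $t$. The Bellman operators are nonexpansive, so it
stays within $\varepsilon(t)$ at all later times. Hence $u^{(t)}$ and
$u^{(t')}$ are at distance at most $\varepsilon(t)+\varepsilon(t')$. They
therefore converge uniformly to a global solution $u$, and
$$
   \sup_x|(B^t_\theta u_0)(x)-u(t,x)|\le2\varepsilon(t).
$$
The limit is unique because distinct global solutions stay a fixed distance
apart. \eop

\begin{cor}
Let the forcing be almost periodic. For every global solution $u$ of slope
$a$, the map $t\mapsto u(t,\cdot)-u(t,0)\in C[0,1]$ is almost periodic in
Bohr's sense. Its frequencies lie in $\Lambda$ if $a$ is free, and in
$\Lambda+\zset\,\omega(a)$ if $a$ is locked. Every solution converges to such
a global solution.
\label{c:ap}
\end{cor}
\prf For free $a$ the map is $t\mapsto S^a_{\theta\cdot t}$. Let $a$ be
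locked. Every continuous map from a compact connected abelian group to
$\tset$ has the form $\chi+g\bmod1$, with $\chi$ a character and $g$ a
continuous real function~\cite{vK}. Apply this to $\psi$. The character has
frequency $\wind\psi=q\omega$, so (\ref{psi}) gives
$$
   \kappa(\theta,t)=\omega t+(g(\theta\cdot t)-g(\theta))/q .
$$
By~(\ref{cover}), $u(t,\cdot)-u(t,0)$ is a continuous function of
$(\theta\cdot t,\ \omega t\bmod1)$. \eop

For $\Theta=\tset$, theorem~\ref{t:unique}(i) contains the uniqueness theorem
of~\cite{S,E}, and corollary~\ref{c:ap} gives the convergence theorem
of~\cite{B1,BR}. The corollary is not a consequence of the comparison
principle alone. If $f$ is almost periodic with mean zero and unbounded
primitive, then the solution $\cos2\pi(x-\int_0^tf)$ of $u_t+f(t)u_x=0$ is
not almost periodic.

\medskip\noindent\textbf{Example.} The non-resonance condition cannot be
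weakened, whatever the flow. Let $q\omega=\wind\psi$ for some $q\ge1$ and
some continuous $\psi\colon\Theta\to\tset$. After averaging lifts of $\psi$
over orbit segments of unit length, we may assume that $\psi$ has a
continuous derivative $\dot\psi$ along the flow. Put
\begin{align*}
   L&=\tfrac12\bigl(v-\dot\psi(\theta)/q\bigr)^2
      +\tfrac12\sin^22\pi(qx-\psi(\theta)),\\
   S^\pm_\theta(x)&=\pm(2\pi q)^{-1}\cos2\pi(qx-\psi(\theta)).
\end{align*}
In terms of $y(t)=q\xi(t)-\psi(\theta\cdot t)$, the excess of a curve $\xi$
for $S^\pm_{\theta\cdot t}$ is $\frac12\int(y'/q\pm\sin2\pi y)^2\,dt$. It is
nonnegative, and it vanishes on a curve through any given point. So $S^+$ and
$S^-$ are distinct eigenfunctions of slope $0$. The curves $y\equiv0$ carry a
$0$-measure, whence $\omega(0)=\omega$ by lemma~\ref{l:rot}. For almost
periodic forcing $\psi$ can be taken to be a character, and then $L$ has the
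form $L_0(v)-U(t,x)$.

\section{Rate of convergence}

In this section $\Theta=\tset^k$ and $\theta\cdot t=\theta+t\nu$, where
\begin{equation}
   |n\cdot\nu|\ge c_0|n|^{-\tau},\qquad n\in\zset^k\setminus\{0\},
\label{dio}
\end{equation}
for some $c_0>0$ and $\tau\ge0$. For $k=1$ one may take $\tau=0$. We use the
following known consequence of~(\ref{dio}): there is $C_0$ such that, for
$0<\varepsilon<1$, every orbit segment of duration $C_0\varepsilon^{-\tau}$
is $\varepsilon$-dense; see~\cite{BGW} and~\cite[Remark~4.1]{BBB}.

\begin{lm}
Let $a$ be free, $h>0$, $\eta=\omega(a+h)-\omega(a)>0$ and $T=10/\eta$. Then
there is $\theta_0$ such that
$\osc(B^T_{\theta_0}u_0-S^a_{\theta_0\cdot T})\le2h$ for all $u_0\in X_a$.
\label{l:rate}
\end{lm}
\prf By lemma~\ref{l:rot}, the mean displacements over $[0,T]$ for an
$(a+h)$-measure and for an $a$-measure differ by $10$. Both measures project
to $m$. So there are $(\theta_0,\xi)\in\Gamma_{a+h}$ and
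$(\theta_0,\gamma)\in\Gamma_a$ with $d=\Delta\xi-\Delta\gamma\ge10$ on
$[0,T]$.

Let $u=u^a_{\theta_0}$, and let $u_1$ be a global solution of slope $a+h$
having $\xi$ as a characteristic. By lemma~\ref{l:order}, $D=u_1-u$ is
nondecreasing in $x$. It increases by $h$ over a period, so
$|D(t,x)-D(t,y)-h(x-y)|\le h$. By~(\ref{diff}), $[D]_\xi=E_u(\xi)$ and
$[D]_\gamma\le0$. Therefore
$$
   E_u(\xi)\le[D]_\xi-[D]_\gamma\le h(d+2).
$$

Now let $\bar u(t,\cdot)=B^t_{\theta_0}u_0$, and suppose that
$\delta=\osc(u-\bar u)(T,\cdot)$ is positive. The difference is periodic, so
lemma~\ref{l:cost} applies with this $\delta$. Its curves satisfy
$|\Delta\gamma_1-\Delta\gamma_2|\le1$, and
$|\Delta\gamma_2-\Delta\gamma|\le1$ by lemma~\ref{l:sol}(iv). Hence
$E_u(\xi)\ge\delta(d-4)$, and $\delta\le h(d+2)/(d-4)\le2h$. \eop

\begin{thm}
Assume $(L_1)$--$(L_4)$ and~(\ref{dio}), and let $L$ be Lipschitz in
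$\theta$, uniformly in $x$ and in bounded $v$. Put $\beta=1/\max\{1,2\tau\}$.
For Lebesgue almost every $\omega\in\rset$ there is exactly one $a$ with
$\omega(a)=\omega$, and there is a constant $C$ such that
$$
   \osc(B^t_\theta u_0-S^a_{\theta\cdot t})\le Ct^{-\beta},\qquad
   \osc(S^a_\theta-S^a_{\theta'})\le C|\theta-\theta'|^{\beta/(1+\beta)}
$$
for all $t\ge1$, $u_0\in X_a$ and $\theta,\theta'\in\tset^k$.
\label{t:rate}
\end{thm}
\prf The function $a^+(\omega)=\max\{a\mid\omega(a)=\omega\}$ is increasing,
and hence differentiable almost everywhere. Let $\omega$ be a point of
differentiability. Since $a^+$ is continuous there, no plateau has rotation
number $\omega$. So $a=a^+(\omega)$ is the only slope with this rotation
number, and it is free. For small $\eta>0$ we have
$h=a^+(\omega+\eta)-a\le C\eta$.

Let $\rho(\theta,t)$ be the supremum of $\osc(B^t_\theta u_0-B^t_\theta u_1)$
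over $u_0,u_1\in X_a$. If $[s,s+T]\subset[0,t]$, then
$\rho(\theta,t)\le\rho(\theta\cdot s,T)$. Characteristics have speed at most
$V$, so
\begin{equation}
   \sup_x|B^T_\theta u_0-B^T_{\theta'}u_0|\le CT|\theta-\theta'|,
   \qquad T\ge1 .
\label{liptheta}
\end{equation}
Take $T=10/\eta$ and $\theta_0$ from lemma~\ref{l:rate}. Then
$\rho(\theta',T)\le4h+CT\eta^2\le C\eta$ whenever
$|\theta'-\theta_0|\le\eta^2$. Every orbit enters this ball within time
$C_0\eta^{-2\tau}$. Hence
$$
   \rho(\theta,t)\le C\eta\qquad\text{for all $\theta$ and all }
   t\ge C_0\eta^{-2\tau}+10/\eta .
$$
For large $t$, choose $\eta$ to be a suitable multiple of $t^{-\beta}$. For
bounded $t\ge1$, use $\rho\le2K$. This proves the first estimate.

Apply the first estimate over $\theta\cdot(-t)$ and over $\theta'\cdot(-t)$
with the same $u_0$, and use~(\ref{liptheta}). We get
$\osc(S^a_\theta-S^a_{\theta'})\le C(t^{-\beta}+t|\theta-\theta'|)$. The
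choice $t=|\theta-\theta'|^{-1/(1+\beta)}$ gives the second estimate. \eop

For periodic forcing the rate is $1/t$, and this cannot be improved. Indeed,
for $L=v^2/2$ and $u_0(x)=ax+\dist(x,\zset)$, the oscillation in the first
estimate equals $1/(8t)$ for $t\ge1/2$. We do not know whether the exponent
$\beta$ is optimal for $k\ge2$.

\end{document}
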